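\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{clm}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A sharp $\cC^{2,\alpha}$ estimate for the complex Monge-Amp\`ere flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a weak solution of $\det(u_{i\bar j})=e^{u_t}f$, with $f$ positive and H\"older continuous, is classical if $u$ is $\cC^{1,\beta}$ in space, $e^{-u_t}\in L^q_tL^p_z$, and
\[
\frac{2(n-1)}{p}+\frac{1+\beta}{q}<n(1+\beta)-2(n-1).
\]
The stationary case is the optimal $\cC^{2,\alpha}$ estimate for the complex Monge-Amp\`ere equation, and the case $f=1$ is the K\"ahler-Ricci flow. For every $\beta\in(1-2/n,1)$, an explicit shrinking soliton shows that regularity fails when the inequality is reversed. We also show that regularity of a H\"older continuous solution can be read off from one time slice.
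\end{abstract}

\maketitle

\section{Introduction}

Since the work of Yau (\cite{Y}) and Bedford-Taylor (\cite{BT}), a basic problem in the local theory of the complex Monge-Amp\`ere equation
\begin{equation}\label{CMA}
\det(u_{i\bar j})=f>0
\end{equation}
has been to decide which weak solutions are classical. Throughout, $\Omega$ is a domain in $\C^n$ and $n\ge2$. B\l ocki's example (\cite{Bl}) $(1+|z_n|^2)|z'|^{2-2/n}$, where $z'=(z_1,\dots,z_{n-1})$, shows that some assumption on $u$ is needed. For $f\in\cC^\alpha$, Dinew-Zhang-Zhang (\cite{DZZ}) proved that $\cC^{1,1}$ solutions are $\cC^{2,\alpha}$. Li-Li-Zhang (\cite{LLZ}) lowered the assumption to $\cC^{1,\beta}$ with $\beta$ close to $1$, and left open whether $\beta>1-2/n$ suffices, as in Urbas' theorem (\cite{Ur}) for the real equation. Deng, Hu, Huang, Liu, Sheng and Zhang have now answered this question; see \cite{HS,LWZ} for related recent estimates.

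\begin{theorem}[\cite{DHH}]\label{thm0}
Let $u\in\cC^{1,\beta}(\Omega)$, $\beta>1-2/n$, be a plurisubharmonic weak solution of \eqref{CMA}, where $0<f\in\cC^\alpha(\Omega)$ and $0<\alpha<1$. Then $u\in\cC^{2,\alpha}_{loc}(\Omega)$.
\end{theorem}

This paper treats the same problem for the complex Monge-Amp\`ere flow
\begin{equation}\label{flow}
u_t=\log\det(u_{i\bar j})-F\qquad\text{in }\Omega_T=\Omega\times(0,T].
\end{equation}
We always assume that $F=\log f$ is locally of class $\cC^{\alpha,\alpha/2}$, with $0<\alpha<1$. Local conditions refer to compact subsets of $\Omega_T$, which may meet the final time. Weak solutions are continuous viscosity solutions (see Section 2). We call $u$ \emph{regular} at a point if it is $\cC^{2+\alpha,1+\alpha/2}$ in a neighborhood of that point in $\Omega_T$. It is then strictly plurisubharmonic there, and it is smooth there if $F$ is.

For $F=0$, equation \eqref{flow} is the local form of the K\"ahler-Ricci flow (\cite{Cao}). Its smoothing properties are well understood on compact manifolds (\cite{ST}) and for smooth boundary data (\cite{Do}). Purely interior estimates are available when the metric is bounded above and below (\cite{SW}), or when $u$ is close to a smooth solution (\cite{W}). The new difficulty, compared with \eqref{CMA}, is that the volume form is not prescribed. It may degenerate in finite time, and for this reason no $\cC^{1,\beta}$ bound implies regularity by itself. Our first result says how much degeneration a given $\beta$ allows. Note that $e^{-u_t}=f/\det(u_{i\bar j})$ for classical solutions.

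\begin{theorem}\label{thm1}
Let $0<\beta\le1$ and $p,q\in[1,\infty]$ satisfy
\begin{equation}\label{cond}
\frac{2(n-1)}{p}+\frac{1+\beta}{q}<n(1+\beta)-2(n-1).
\end{equation}
Let $u$ be a weak solution of \eqref{flow} such that, locally in $\Omega_T$,
\begin{equation}\label{hyp}
u\in L^\infty_t\cC^{1,\beta}_z,\qquad u_t\in L^1,\qquad e^{-u_t}\in L^q_tL^p_z .
\end{equation}
Then $u$ is regular everywhere in $\Omega_T$. Its $\cC^{2+\alpha,1+\alpha/2}$ norm on a compact set $K$ is bounded in terms of $n,\alpha,\beta,p,q$, the set $K$, a compact neighborhood $K'$ of $K$ in $\Omega_T$, and the norms of $F$, $u$ and $e^{-u_t}$ on $K'$.
\end{theorem}

A continuous Bedford-Taylor solution of \eqref{CMA} is a stationary weak solution of \eqref{flow} (\cite{EGZ0}). So Theorem \ref{thm0} is the case $u_t=0$, $p=q=\infty$ of Theorem \ref{thm1}. In the next result, the assumptions other than H\"older continuity are made at one time only.

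\begin{theorem}\label{thm2}
Let $u$ be a locally H\"older continuous weak solution of \eqref{flow}, let $(z_0,t_0)\in\Omega_T$, and put $\phi=u(\cdot,t_0)$. Assume that one of the following holds near $z_0$:
\begin{itemize}
\item[(1)] $\phi-c|z|^2$ is plurisubharmonic for some $c>0$;
\item[(2)] $\phi\in\cC^{1,\beta}$ and $1/g\in L^p$, where $g$ is the determinant of the absolutely continuous part of $(\phi_{i\bar j})$, and \eqref{cond} holds with $q=\infty$.
\end{itemize}
Then $u$ is regular at $(z_0,t_0)$.
\end{theorem}

In particular, the singular set of such a flow at time $t$ is exactly the set of points near which $dd^cu(\cdot,t)$ is not a K\"ahler current. The range of exponents in both theorems is sharp, already for the K\"ahler-Ricci flow.

\begin{theorem}\label{thm3}
For each $\beta\in(1-2/n,1)$ there is a locally H\"older continuous weak solution $u$ of \eqref{flow} on $\C^n\times(-\infty,0]$, with $F=0$, which has the following properties.
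\begin{itemize}
\item[(1)] It is regular exactly outside the complex line $\{z'=0,\ t=0\}$.
\item[(2)] It satisfies \eqref{hyp} for all $p,q$ such that the left side of \eqref{cond} exceeds the right side.
\item[(3)] At $t=0$ we have $1/\det(u_{i\bar j})\in L^p_{loc}$ whenever $2(n-1)/p>n(1+\beta)-2(n-1)$.
\end{itemize}
\end{theorem}

The proof of Theorems \ref{thm1} and \ref{thm2} has three steps. First we approximate one time slice by smooth functions whose complex Hessians are much larger than the error. Mollification alone fails where the volume form is small, and we repair it by adding a logarithmic potential of the inverse volume density. This is where \eqref{cond} enters. Next we compare averages of $u$ at two scales at a contact point. The idea of such a comparison is taken from \cite{DHH}. We apply it to the resolvents of both $\Delta$ and $-\partial_t$, on windows that shrink to the given point. The second resolvent produces the lower bound for the volume form which, in the elliptic case, is a hypothesis. Finally we follow the strategy of \cite{LLZ}: we freeze $F$, solve a Dirichlet problem on a ball, and use the polynomial form of the estimates of Bedford-Taylor and Calabi. This brings us within reach of Wang's parabolic version (\cite{W}) of Savin's small perturbation theorem (\cite{Sa}).

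\section{Preliminary}

We write $Hu=(u_{i\bar j})$ and $\Delta u=\tr Hu$, and $D$ denotes real derivatives in $z$. We set $Q_r=B_r\times(-r^2,0]$. The parabolic boundary of a cylinder is the union of its bottom and its side. We also put
\[
\gamma=1+\beta,\qquad \sigma=n\gamma-2(n-1).
\]

Let $u$ be continuous, and plurisubharmonic in $z$. It is a \emph{weak subsolution} of \eqref{flow} if $\det H\varphi\ge e^{\varphi_t+F}$ at every point where a smooth $\varphi$ touches $u$ from above. It is a \emph{weak solution} if, in addition, $\det H\varphi\le e^{\varphi_t+F}$ at every point where a smooth $\varphi$ with $H\varphi>0$ touches $u$ from below (see \cite{EGZ}). Touching at $(z_0,t_0)$ is required only for $t\le t_0$. Perturbing $\varphi$ by $\pm\e/(t_0-t)$ shows that this is equivalent to testing in full neighborhoods of points with $t_0<T$. In particular, a classical solution for $t<T$ which is continuous up to $T$ is a weak solution.

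For a Hermitian matrix $X\geq0$ we have $\log\det X=\inf_{A>0}\{\tr(AX)-\log\det A-n\}$. A weak subsolution therefore satisfies
\begin{equation}\label{lin}
\tr(AHu)-\log\det A-n\ge u_t+F
\end{equation}
in the viscosity sense, for each constant $A>0$. This is a linear heat inequality, so it also holds in the sense of distributions (\cite{Is}; see also \cite{GLZ2}). Convolving and then minimizing over $A$ gives the first of the following four propositions.

\begin{proposition}\label{avg}
Let $u$ be a weak subsolution and $k$ a probability measure in space-time. Wherever $V=k*u$ is defined and smooth, $HV>0$ and $\log\det HV\ge V_t+k*F$.
\end{proposition}

\begin{proposition}[Theorem 0.1 of \cite{Do}]\label{dir}
Let $U$ be smooth on $\overline{Q}_1$ with $HU(\cdot,-1)>0$. There is a function $w\in\cC(\overline Q_1)$, smooth and strictly plurisubharmonic for $t>-1$, such that
\begin{equation}\label{KRF}
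w_t=\log\det Hw
\end{equation}
in $Q_1$, and $w=U$ on the parabolic boundary.
\end{proposition}

If $u\in\cC(\overline Q_1)$ is a weak solution of \eqref{flow}, we may use $w\pm c(t+1)$, with $c>\sup|F|$, as test functions. This gives
\begin{equation}\label{comp}
\sup_{Q_1}|w-u|\le\sup_{Q_1}|U-u|+\sup_{Q_1}|F|.
\end{equation}

\begin{proposition}[Corollary 1.2 of \cite{SW}]\label{SW}
Let $w$ be a smooth solution of \eqref{KRF} with $M^{-1}I\le Hw\le MI$ in $Q_1$, where $M\ge2$. Then $|D^kHw|\le M^{N(n,k)}$ in $Q_{1/2}$ for every $k$.
\end{proposition}

\begin{proposition}\label{flat}
There is $\e_0=\e_0(n,\alpha)>0$ with the following property. If $u$ is a weak solution of \eqref{flow} in $Q_1$ with $\bigl|u-|z|^2\bigr|\le\e_0$ and $\|F\|_{\cC^{\alpha,\alpha/2}}\le\e_0$, then $\|u\|_{\cC^{2+\alpha,1+\alpha/2}(Q_{1/2})}\le C(n,\alpha)$.
\end{proposition}

For $F=0$ the last proposition follows from \cite{W}. We derive the case of H\"older continuous $F$ in the appendix.

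\section{Main theorem and the key lemma}

Theorems \ref{thm1} and \ref{thm2} both follow from the next statement.

\begin{theorem}[Main Theorem]\label{mthm}
Let $u$ be a locally H\"older continuous weak solution of \eqref{flow}, and let $(z_0,t_0)\in\Omega_T$. Suppose that there are a ball $B$ centered at $z_0$ and $\kappa\in(0,1]$ such that, for every sufficiently small $\e>0$, some $\psi\in\cC^\infty(B)$ satisfies
\begin{equation}\label{bar}
|\psi-u(\cdot,t_0)|\le\e,\qquad H\psi\ge\e^{1-\kappa}I .
\end{equation}
Then $u$ is regular at $(z_0,t_0)$.
\end{theorem}

We first construct the functions $\psi$. Until the end of the proof of Theorem \ref{thm1}, a subscript $r$ denotes convolution in $z$ with a standard radial mollifier supported in $B_r$.

\begin{lemma}\label{log}
Let $0<r<R\le1/2$ and $1\le p<\infty$. Let $\phi$ be plurisubharmonic in $B_{2R}$ with $\|\phi\|_{\cC^{1,\beta}}\le K$. Suppose that $b\in L^1(B_{2R})$ satisfies $\int e^{pb}\le J$, and that $\log\det H\phi_r\ge-b_r$ in $B_R$. Then there is $\psi\in\cC^\infty(B_R)$ with
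\[
|\psi-\phi|\le Cr^\gamma\log\frac1r,\qquad
H\psi\ge C^{-1}r^\gamma\bigl(J^{-1}r^{2(n-1)-p\sigma}\bigr)^{\frac1{p+1}}I,
\]
where $C=C(n,K)$.
\end{lemma}

\begin{proof}
We have $|\phi_r-\phi|\le Cr^\gamma$ and $H\phi_r\le Cr^{\gamma-2}I$. Since $(n-1)(2-\gamma)=\gamma-\sigma$, the lower bound for the determinant gives
\[
H\phi_r\ge C^{-1}r^{\gamma-\sigma}e^{-b_r}I .
\]
Define
\[
\chi(z)=\frac1J\int_{B_{2R}}\log(r^2+|z-y|^2)\,e^{pb(y)}\,dy .
\]
Then $|\chi|\le C\log(1/r)$. The least eigenvalue of $H\log(r^2+|z|^2)$ is $r^2(r^2+|z|^2)^{-2}$. It is positive everywhere and at least $1/(4r^2)$ in $B_r$. By Jensen's inequality,
\[
H\chi\ge C^{-1}J^{-1}r^{2n-2}(e^{pb})_r\,I\ge C^{-1}J^{-1}r^{2n-2}e^{pb_r}I .
\]
Take $\psi=\phi_r+r^\gamma\chi$ and apply $x+y\ge x^{p/(p+1)}y^{1/(p+1)}$ to the two lower bounds. The factors containing $b_r$ cancel, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
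In case (1), mollifications of $\phi$ satisfy \eqref{bar} with $\kappa=1/2$. In case (2) we may assume $p<\infty$. The function $b=-\log g$ is integrable near $z_0$, and $\log\det H\phi_r\ge-b_r$ by concavity of $\log\det$. Since $2(n-1)<p\sigma$, Lemma \ref{log} gives some $\kappa'>0$ and, for all small $r$, a function $\psi$ with
\begin{equation}\label{bar2}
|\psi-u(\cdot,t_0)|\le Cr^\gamma\log\frac1r,\qquad H\psi\ge C^{-1}r^{\gamma-\kappa'}I .
\end{equation}
This implies \eqref{bar} for any $0<\kappa<\min\{1,\kappa'/\gamma\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Again we may assume $p<\infty$. We work in a compact cylinder with base $\overline B_{2R}(z_0)$, and put $N(t)=2+\|e^{-u_t(\cdot,t)}\|_{L^p(B_{2R}(z_0))}$. Convolving \eqref{lin} in $z$ shows that, for almost every $t$,
\begin{equation}\label{slice}
\log\det Hu_r\ge(u_t+F)_r\qquad\text{in }B_R(z_0).
\end{equation}
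Hence $\partial_tu_r\le C\log(1/r)$. In the other direction, Jensen's inequality gives
\[
-\partial_tu_r\le\frac1p\log(e^{-pu_t})_r\le C\log\frac1r+\log N(t).
\]
Since $N\in L^1$, another use of Jensen's inequality gives $\int_t^{t+h}\log N\le Ch\log(1/h)$ for small $h$. Taking $r=h$ and using $|u_r-u|\le Cr$, we find
\begin{equation}\label{time}
|u(z,t+h)-u(z,t)|\le Ch\log\frac1h .
\end{equation}
So $u$ is locally H\"older continuous.

Now fix $t_0$ and a small $r$. Choose $t'\in(t_0-r^\gamma,t_0)$ such that \eqref{slice} holds and $N(t')\le Cr^{-\gamma/q}$. Apply Lemma \ref{log} to $\phi=u(\cdot,t')$, with $b=-(u_t+F)(\cdot,t')$ and $J=Cr^{-\gamma p/q}$. Together with \eqref{time}, this gives \eqref{bar2} with
\[
\kappa'=\frac p{p+1}\Bigl(\sigma-\frac{2(n-1)}p-\frac\gamma q\Bigr),
\]
which is positive by \eqref{cond}. So Theorem \ref{mthm} applies. The constants in its proof depend only on $n$, the size of the neighborhood, the H\"older exponents and norms of $u$ and $F$, the number $\kappa$, and the range of $\e$ in \eqref{bar}. This gives the stated estimate.
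\end{proof}

We turn to Theorem \ref{mthm}. After a translation, $(z_0,t_0)=(0,0)$ and the final time is $T\ge0$. Fix $a\in(0,1)$ such that $u$ and $F$ are $a$-H\"older continuous near the origin, for the Euclidean distance in $(z,t)$.

\begin{lemma}[Key Lemma]\label{klm}
Under the assumptions of Theorem \ref{mthm}, let $0<\mu\le a/8$. For every sufficiently small $h>0$ there is a smooth function $U$ on $\{|z|\le h^\mu,\ |t|\le h^\mu,\ t\le T\}$ such that
\[
|U-u|\le h^{1-\mu},\qquad |D^2U|\le h^{-\mu},\qquad HU\ge h^\mu I,\qquad |U_t|\le\mu\log\frac1h .
\]
\end{lemma}

We prove this lemma in Section 4.

\begin{proof}[Proof of Theorem \ref{mthm}]
In this proof $N$ denotes constants depending only on $n$, and $C$ denotes constants independent of $h$. Put
\[
\rho=h^{1/4},\qquad s=\rho^{a/3},\qquad t_1=\min\{T,\rho^2s^2/8\}.
\]
On $\overline Q_1$ define
\[
\tilde u(z,t)=\rho^{-2}u(\rho z,t_1+\rho^2t)+F(0,t_1)\,t-l(z),
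\]
and define $\tilde U$ from $U$ by the same formula. Here $l$ is the affine function for which $\tilde U(0,0)=0$ and $D\tilde U(0,0)=0$. Then $\tilde u$ solves \eqref{flow} with $\tilde F(z,t)=F(\rho z,t_1+\rho^2t)-F(0,t_1)$, and $|\tilde F|+|\tilde U-\tilde u|\le C\rho^a$. By Lemma \ref{klm} and interpolation, with $M=Ch^{-\mu}$,
\[
\|\tilde U(\cdot,t)\|_{\cC^2(B_1)}\le M,\qquad H\tilde U\ge M^{-1}I,\qquad|\tilde U_t|\le\log M .
\]
Let $w$ be the solution of \eqref{KRF} with boundary values $\tilde U$. By \eqref{comp},
\begin{equation}\label{close}
|w-\tilde u|\le C\rho^a .
\end{equation}

We now bound the derivatives of $w$ by powers of $M$. The maximum principle gives $|w-\tilde U|\le N(t+1)\log M$. Comparing $w$ with its translates in time, we obtain
\begin{equation}\label{wt}
|w_t|\le N\log M .
\end{equation}
For the second derivatives we use automorphisms of the ball, as in \cite{BT} (see also \cite{GLZ1}). For $|\xi|\le1$, let $\Phi_\tau$ be the real flow of the holomorphic vector field $Y(z)=\xi-\langle z,\xi\rangle z$. It preserves $B_1$ and $\partial B_1$. The function $w\circ\Phi_\tau$ solves \eqref{flow} with $F$ replaced by $\log|\det\Phi_\tau'|^2$. This term is $O(\tau)$, and its even part in $\tau$ is $O(\tau^2)$. By concavity of $\log\det$ and the maximum principle,
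\[
|w\circ\Phi_\tau-w|\le NM|\tau|,\qquad w\circ\Phi_\tau+w\circ\Phi_{-\tau}-2w\le NM\tau^2 .
\]
For $|z|\le1/2$, the real linear map $\xi\mapsto Y(z)$ is within $1/4$ of the identity. So in $Q_{1/2}$ we get first $|Dw|\le NM$ and then $D^2w\le NMI$. Together with \eqref{wt} and \eqref{KRF}, this gives $M^{-N}I\le Hw\le M^NI$ in $Q_{1/2}$. Proposition \ref{SW}, the Schauder estimate for $\Delta$, and \eqref{KRF} now give
\[
|D^3w|+|Dw_t|+|w_{tt}|\le M^N\qquad\text{in }Q_{1/8}.
\]

The Taylor polynomial of $w$ at the origin, of degree two in $z$ and one in $t$ and without mixed terms, can be written as
\[
P(z)+|S^{-1}z|^2+w_t(0,0)\,t .
\]
Here $P$ is pluriharmonic, and $S$ is a complex matrix with $\|S^{\pm1}\|\le M^N$ and $\log|\det S|^2=-w_t(0,0)$. Fix $\mu=\mu(n,a)$ so small that $M^Ns\to0$ as $h\to0$, for each of the finitely many constants $N$ in this proof. The function
\[
\check u(\zeta,t)=s^{-2}(\tilde u-P)(sS\zeta,s^2t)-w_t(0,0)\,t
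\]
is then a weak solution in $Q_1$, with $\check F(\zeta,t)=\tilde F(sS\zeta,s^2t)$. By Taylor's formula and \eqref{close},
\[
\bigl|\check u-|\zeta|^2\bigr|\le M^Ns+C\rho^as^{-2}=(M^N+C)s .
\]
This tends to zero with $h$, and so does $\|\check F\|_{\cC^{\alpha,\alpha/2}}$. For small $h$, Proposition \ref{flat} shows that $\check u$ is regular in $Q_{1/2}$. By the choice of $t_1$, this cylinder corresponds to a neighborhood of the origin in $\{t\le T\}$.
\end{proof}

\section{Properties of the auxiliary functions}

In this section we prove Lemma \ref{klm}. Constants $C$ may depend on $\mu$ but not on $h$, and $h$ is always taken sufficiently small.

We begin by extending $u$ as a subsolution. Choose a small $R>0$ and replace $T$ by $\min\{T,R^2/4\}$. Extend $F$ from $\overline B_R\times[-R^2,T]$ to a bounded $a$-H\"older function on $\C^n\times(-\infty,T]$. For large $A$, the function
\[
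\Pi=A\bigl(|z|^2-t-R^2/2\bigr)
\]
is a subsolution. It lies above $u$ on the parabolic boundary of $B_R\times(-R^2,T]$, and below $u$ near the origin. We replace $u$ by $\max\{u,\Pi\}$ in this cylinder and by $\Pi$ outside it. Now $u$ is a weak subsolution on $\C^n\times(-\infty,T]$, it is unchanged near the origin, and $u-\Pi$ is bounded and $a$-H\"older continuous.

Let $u^\delta$ be the convolution of $u$ with a space-time mollifier of radius $\delta$ which is radial in $z$ and uses only earlier times. Then $|u^\delta-u|\le C\delta^a$. By Proposition \ref{avg}, $\partial_tu^\delta\le C\log(1/\delta)$. Hence
\begin{equation}\label{oneside}
u(z,t-\tau)-u(z,t)\ge-C\delta^a-C\tau\log\frac1\delta\qquad(\tau\ge0,\ 0<\delta\le\tfrac12).
\end{equation}

Let $\cL$ be either of the operators $\cL_1=\Delta$ and $\cL_2=-\partial_t$. Our auxiliary functions are built from the resolvents $R_h=(1-h\cL)^{-1}$; we add a superscript $1$ or $2$ when the choice matters. Both are convolutions with probability measures. The kernel of $R^1_h$ is the Bessel kernel in $z$, which is radial and decays exponentially on the scale $\sqrt h$. The other resolvent is
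\[
R^2_hu(z,t)=\int_0^\infty e^{-\tau}u(z,t-h\tau)\,d\tau .
\]
Put $E_h=R_hu-u$. Everywhere on $\C^n\times(-\infty,T]$ we have
\begin{equation}\label{rough}
-Ch\log\frac1h\le E_h\le Ch^{a/2}.
\end{equation}
The upper bound comes from H\"older continuity. The lower bound comes from subharmonicity for $\cL_1$, and from \eqref{oneside} with $\delta=h^{1/a}$ for $\cL_2$. For $h<h'$ the resolvent identity reads $E_h=E_{h'}-(1-h/h')R_hE_{h'}$. Thus
\begin{equation}\label{mono}
E_h\le E_{h'}+Ch'\log\frac1{h'} .
\end{equation}

Set $\theta=a\mu\kappa/16$, and define
\[
\mathcal D_h=\{|z|\le h^{2\theta},\ |t|\le h^{\mu/2},\ t\le T\},\qquad
m_i(h)=1+\frac1h\sup_{\mathcal D_h}\max\{E^i_h,0\}.
\]

\begin{clm}\label{clm}
There is $h_0>0$ such that, for $h\le h_0$ and $h'=h^{1-\theta}$,
\[
m_1(h)\le Cm_1(h'),\qquad m_2(h)\le(1+Ch^\theta)\,m_2(h')+C .
\]
\end{clm}

\begin{proof}
We treat both operators together and drop the index $i$. Let $\hat u=u^\delta$ with $\delta=h^{3/a}$, so that $|\hat u-u|\le h^2$. The functions $V=R_h\hat u$ and $V'=R_{h'}\hat u$ are smooth, and
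\begin{equation}\label{res}
V-\hat u=h\cL V,\qquad V'-\hat u=h'\cL V' .
\end{equation}
Put
\[
m=m(h'),\qquad M=mh^{1-2\theta},\qquad\e=h^{a\mu/2},\qquad\lambda=h^{3\theta},\qquad\nu=\lambda M/\e .
\]
By \eqref{rough} and \eqref{mono},
\begin{equation}\label{M}
|V-u|\le M,\qquad|V'-u|\le M\qquad\text{on }\mathcal D_{h'} .
\end{equation}
Also $M\le Ch^{a/2-2\theta}$ by \eqref{rough}. Since $a/2-2\theta-a\mu/2-\mu/2>0$, we have
\begin{equation}\label{nu}
\nu h^{-\mu/2}\le\lambda .
\end{equation}

\emph{Step 1: a contact point.} Fix $X_*=(z_*,t_*)\in\mathcal D_h$. The cylinder
\[
Z=\{|z-z_*|\le h^{2\theta},\ t_*-h^{\mu/2}\le t\le t_*\}
\]
lies in $\mathcal D_{h'}$, and in the region where $u$ is a solution. Take $\psi$ from \eqref{bar}. Then $H\psi\ge\e h^{-8\theta}I$, and $|\psi-u|\le C\e$ on $Z$ by H\"older continuity in time. Define
\begin{align*}
\Psi&=\psi-\frac{\e h^{-4\theta}}2\Bigl(\frac{|z-z_*|^2}{h^{4\theta}}+\frac{t_*-t}{h^{\mu/2}}\Bigr),\\
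W&=(1-\nu)\bigl((1-\lambda)V+\lambda V'\bigr)+\nu\Psi .
\end{align*}
Note that $H\Psi\ge\frac\e2I$ and $\Psi_t\le h^{-\mu/2}$. By \eqref{M} and \eqref{nu}, we have $|W-V-\nu(\Psi-u)|\le3\lambda M$ on $Z$. Since $\nu\e=\lambda M$, it follows that
\[
W\le V+C\lambda M\ \text{ on }Z,\qquad W\ge V-C\lambda M\ \text{ at }X_* ,
\]
while on the parabolic boundary of $Z$,
\[
W-u\le M+C\lambda M-\tfrac12h^{-\theta}M<(W-u)(X_*).
\]
So $W-u$ attains its maximum over $Z$ at a point $X$ which is not on the parabolic boundary, and $(V-u)(X_*)\le(V-u)(X)+C\lambda M$. Using \eqref{res} and $\lambda M=mh^{1+\theta}$, we get
\begin{equation}\label{transfer}
h^{-1}E_h(X_*)\le\cL V(X)+Cmh^\theta .
\end{equation}

\emph{Step 2: the two Hessians are comparable at $X$.} For a smooth function $\varphi$ with $H\varphi>0$, write $d(\varphi)=(\log\det H\varphi-\varphi_t-F)(X)$. After subtraction of a constant, $W$ touches $u$ from below at $X$. Hence $d(W)\le0$. Proposition \ref{avg}, the H\"older continuity of $F$, and the bounds on $\Psi$ give
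\[
d(V)\ge-Ch^{a/2}\ge-C\lambda,\qquad d(V')\ge-C,\qquad d(\Psi)\ge-Ch^{-\mu/2}.
\]
By concavity of $d$ and \eqref{nu}, we have $d((1-\lambda)V+\lambda V')\le C\lambda$. Let $y_1,\dots,y_n$ be the eigenvalues of $HV'$ with respect to $HV$ at $X$. The last inequality says that
\[
\sum_jG_\lambda(y_j)+(1-\lambda)\,d(V)+\lambda\,d(V')\le C\lambda,
\]
where $G_\lambda(y)=\log(1-\lambda+\lambda y)-\lambda\log y\ge0$. Therefore
\[
d(V)\le C\lambda,\qquad G_\lambda(y_j)\le C\lambda\quad(1\le j\le n).
\]
The function $G_\lambda$ decreases on $(0,1]$ and increases on $[1,\infty)$. As $\lambda\to0$ we have $G_\lambda(y)/\lambda\to y-1-\log y$, and this limit tends to infinity at both $0$ and $\infty$. It follows that $C^{-1}\le y_j\le C$.

\emph{Step 3: conclusion.} At $X$ we now have $\Delta V\le C\Delta V'$ and
\[
-V_t=-V'_t+d(V)-d(V')+\sum_j\log y_j\le-V'_t+C .
\]
Moreover $\cL V'(X)\le m$, by \eqref{res} and the definition of $m$. Substituting in \eqref{transfer} and taking the supremum over $X_*$ proves the claim.
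\end{proof}

\begin{proof}[Proof of Lemma \ref{klm}]
Write $\ell=\log(1/h)$. Apply Claim \ref{clm} along the sequence $h^{(1-\theta)^j}$, $j=0,1,\dots$, until it first exceeds $h_0$. This takes at most $C\log\ell$ steps, and at the last scale $m_i\le C$ by \eqref{rough}. The sum of the $\theta$-th powers of the scales used is at most $\sum_{j\ge0}h_0^{\theta(1-\theta)^{-j}}<\infty$. Hence
\begin{equation}\label{m}
m_1(h)\le\ell^C,\qquad m_2(h)\le C\log\ell .
\end{equation}

Let $U=R^1_hR^2_h\hat u$, with $\hat u$ as above. Then
\[
\Delta U=h^{-1}R^2_hE^1_h+O(h),\qquad -U_t=h^{-1}R^1_hE^2_h+O(h).
\]
Consider points with $|z|\le\frac12h^{2\theta}$, $|t|\le\frac12h^{\mu/2}$ and $t\le T$. The kernels centered at such a point have mass $O(\exp(-h^{-1/4}))$ outside $\mathcal D_h$. So \eqref{rough} and \eqref{m} give
\[
\Delta U\le\ell^C,\qquad -U_t\le C\log\ell
\]
at these points. By Proposition \ref{avg}, $\log\det HU\ge U_t-C$. Consequently
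\[
HU\ge\ell^{-C}I,\qquad|U_t|\le C\log\ell .
\]
Since $U-\hat u=h\Delta U+(R^2_h\hat u-\hat u)$, we also have $|U-u|\le h\ell^C$.

It remains to bound the real Hessian. The representation by the Newtonian potential gives, for $0<r<r_0/2$,
\[
|D^2U(z,t)|\le C\Bigl(r_0^{-2}\sup|U|+\log\frac{r_0}r\,\sup|\Delta U|+r\sup|D\Delta U|\Bigr),
\]
with the suprema taken over $B_{r_0}(z)\times\{t\}$. We have $|D\Delta U|\le C\delta^{-3}$. Taking $r_0=\frac14h^{2\theta}$ and $r=\delta^3$ gives $|D^2U|\le Ch^{-4\theta}$ for $|z|\le\frac14h^{2\theta}$. Since $4\theta<\mu$, all the assertions of the lemma hold for small $h$.
\end{proof}

\section{Some further discussion}

The examples for Theorem \ref{thm3} come from Calabi's ansatz. They are local versions of the shrinking solitons of Feldman-Ilmanen-Knopf (\cite{FIK}) and of their analogues on direct sums of line bundles (\cite{DW,Li}). Locally, the degree $k$ of the line bundle can be a real number, and this is what produces every exponent $\beta$.

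\begin{proof}[Proof of Theorem \ref{thm3}]
Put $m=n-1$ and $\xi=2/\gamma\in(1,n/m)$. Define the positive constants
\[
d=n-m\xi=\frac\sigma\gamma,\qquad b=\frac d{\xi-1},\qquad k=\frac{2\xi}{b+m\xi},\qquad c=\frac{kb}\xi=2-mk .
\]
Write $\tau=-t$ and $\zeta=(1+|z_n|^2)^{k/2}z'$. Let $X=X(\zeta,\tau)\ge0$ be the solution of
\[
X(X+b\tau)^{\xi-1}=|\zeta|^2 .
\]
It is smooth on $\{\tau\ge0\}$ away from $(\zeta,\tau)=(0,0)$, and $X(r\zeta,r^\gamma\tau)=r^\gamma X(\zeta,\tau)$. Define
\[
u=c\tau\log(1+|z_n|^2)+\xi X-d\tau\log(X+b\tau)+\Bigl(d-\log\frac k\xi\Bigr)\tau .
\]
Let $\rho=\log|\zeta|^2$. Implicit differentiation gives
\[
X_\rho=\frac{X(X+b\tau)}{\xi X+b\tau},\qquad X_\tau=-\frac{d\,X}{\xi X+b\tau},\qquad u_\rho=X .
\]
So $u$ is strictly plurisubharmonic where $z'\ne0$. Using $c\tau+kX=\frac k\xi(\xi X+b\tau)$, we find there that
\begin{equation}\label{det}
\det Hu=\frac{(c\tau+kX)X^{m-1}X_\rho}{(1+|z_n|^2)^2\,|z'|^{2m}}=\frac k\xi\,\frac{(X+b\tau)^d}{(1+|z_n|^2)^{c}} .
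\end{equation}
On the other hand,
\[
u_\tau=c\log(1+|z_n|^2)-d\log(X+b\tau)-\log\frac k\xi .
\]
Thus $u_t=\log\det Hu$. By continuity, $u$ is a smooth solution of \eqref{KRF} away from $\{z'=0,\ t=0\}$. It extends continuously to this line, with $u(\cdot,0)=\xi|\zeta|^\gamma$. Hence it is a weak solution, and it is not regular at any point of the line.

The function $G=\xi X-d\tau\log(X+b\tau)$ has the same homogeneity as $X$, up to a function of $\tau$. Therefore
\[
|D_\zeta G|\le C(|\zeta|+\tau^{1/\gamma})^{\gamma-1},\qquad|D^2_\zeta G|\le C|\zeta|^{\gamma-2}.
\]
Integrating along segments shows that $u$ is locally $\cC^{1,\beta}$ in $z$, uniformly in $t$. Locally we also have $|u_t|\le C(1+|\log\tau|)$. So $u$ is locally H\"older continuous and $u_t\in L^1_{loc}$.

By \eqref{det}, $e^{-u_t}=1/\det Hu$ is locally comparable to $(|z'|^\gamma+\tau)^{-\sigma/\gamma}$. At $\tau=0$ this gives (3). As $\tau\to0$, its local $L^p$ norm is $O(\tau^{(2m/p-\sigma)/\gamma})$ if $\sigma>2m/p$. The norm grows at most logarithmically if $\sigma=2m/p$, and it is bounded if $\sigma<2m/p$. In each case it belongs to $L^q$ in time as soon as $2m/p+\gamma/q>\sigma$. This proves (2).
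\end{proof}

For $n=2$ and $\beta=\sqrt2-1$ we get $k=1$, and $u$ is the Feldman-Ilmanen-Knopf soliton in a chart of the blow-up of $\C^2$. At the end $\beta=1-2/n$ of the family we have $b=c=d=0$. Up to a multiple of $t$, the formula then reduces to $\xi|z'|^{2-2/n}(1+|z_n|^2)^{2/n}$, a stationary singular solution of B\l ocki's type. So the known obstruction for \eqref{CMA} is the endpoint of a curve of shrinking solitons.

When $n\geq3$, this stationary solution shows that equality cannot be allowed in \eqref{cond} for $p=q=\infty$. We do not decide the other cases of equality, and we make no sharpness claim for $\beta=1$.

\section{Appendix}

We prove Proposition \ref{flat} by Caffarelli's perturbation method (\cite{Caf}). We use the following case of Theorem 1.1 of \cite{W}. Let $G$ be a degenerate elliptic function of real symmetric matrices, with $G(0)=0$, which is smooth and uniformly elliptic on $\{\|A\|<\delta\}$. Then there is $\e_1>0$ such that every solution of $v_t=G(D^2v)$ in $Q_1$ with $|v|\le\e_1$ satisfies $|D^2v|\le\delta$ in $Q_{1/2}$. The number $\e_1$ depends only on the dimension, on $\delta$, and on the ellipticity and $\cC^2$ bounds of $G$ on $\{\|A\|<\delta\}$.

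Call $P$ a \emph{quadratic solution} if it is the sum of a real quadratic polynomial in $z$, with $HP>0$, and $t\log\det HP$.

\begin{lemma}\label{taylor}
There are $\e_2>0$ and $C_1$, depending only on $n$, with the following property. Let $w$ be a smooth solution of \eqref{KRF} in $Q_{1/2}$, and let $P$ be a quadratic solution with $\frac12I\le HP\le2I$. If $|w-P|\le\e\le\e_2$, then there is a quadratic solution $P'$ with $|HP'-HP|\le C_1\e$ and
\[
|w-P'|\le C_1\e r^3\quad\text{in }Q_r,\qquad 0<r\le1/32 .
\]
\end{lemma}

\begin{proof}
Let $A^{1,1}$ be the complex Hessian associated with a real Hessian $A$, and interpret $\log\det$ as $-\infty$ on matrices which are not positive. For $L$ large enough, $v=w-P$ solves $v_t=G(D^2v)$ in $Q_{1/4}$, where
\[
G(A)=\max\{\log\det(HP+A^{1,1})-\log\det HP,\ -L\}.
\]
Near $A=0$ this function does not depend on $L$. The theorem quoted above therefore gives $\frac14I\le Hw\le4I$ in $Q_{1/8}$. By Proposition \ref{SW} and \eqref{KRF}, all derivatives of $Hw$ are bounded in $Q_{1/16}$. So $v$ solves a homogeneous, uniformly parabolic linear equation there, whose coefficients have bounded derivatives. Its derivatives up to order four are then $O(\e)$ in $Q_{1/32}$. Take $P'$ to be the Taylor polynomial of $w$ of parabolic degree two at the origin.
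\end{proof}

\begin{proof}[Proof of Proposition \ref{flat}]
Fix a point of $Q_{1/2}$. Move it to the origin, rescale by $1/2$, and add a multiple of $t$ to $u$. We may then assume that $\bigl|u-|z|^2\bigr|\le5\e_0$ in $Q_1$, and that $|F|\le2\e_0\rho^\alpha$ in $Q_\rho$ for all $\rho\le1$. Fix $r\le1/32$ with $4C_1r^3\le r^{2+\alpha}$, and put $\e=6r^{-2-\alpha}\e_0$. We construct quadratic solutions $P_j$, starting with $P_0=|z|^2$, such that
\[
|u-P_j|\le\e r^{j(2+\alpha)}\ \text{ in }Q_{r^j},\qquad|HP_{j+1}-HP_j|\le2C_1\e r^{j\alpha}.
\]
If $\e_0$ is small, the second inequality keeps $HP_j$ between $\frac12I$ and $2I$.

Given $P_j$, rescale $Q_{r^j}$ to $Q_1$. Then $|u-P_j|\le\e r^{j\alpha}$ and $|F|\le2\e_0r^{j\alpha}$. Apply Proposition \ref{dir} on $Q_{1/2}$, with data given by a fine mollification of $u$ plus a small multiple of $|z|^2$. By \eqref{comp}, we obtain a smooth solution $w$ of \eqref{KRF} with $|w-u|\le3\e_0r^{j\alpha}$. In particular $|w-P_j|\le2\e r^{j\alpha}$. Lemma \ref{taylor} gives $P_{j+1}$ with the required bound on its Hessian and with
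\[
|u-P_{j+1}|\le(3\e_0+2C_1\e r^3)\,r^{j\alpha}\le\e r^{2+\alpha}r^{j\alpha}\qquad\text{in }Q_r .
\]
Scaling back completes the induction.

Thus at every point of $Q_{1/2}$ and every small scale $\rho$, the function $u$ is within $C\rho^{2+\alpha}$ of a polynomial of parabolic degree two on the backward cylinder of radius $\rho$. The proposition follows from the Campanato characterization of $\cC^{2+\alpha,1+\alpha/2}$.
\end{proof}

\end{document}
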